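\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rays}{\mathcal{R}}
\newcommand{\Net}{\mathrm{Net}}

\title{Ma\~n\'e's theorems on countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\~n\'e proved that a compact metrizable space with an expansive homeomorphism has finite dimension, and has dimension zero if the homeomorphism is minimal. Kopra and Salo showed that among finitely generated groups, the first statement holds exactly for the virtually cyclic ones. We show that every countable group that is neither locally finite nor virtually cyclic acts freely, minimally and expansively on a compact connected metrizable space containing the Hilbert cube. For all other countable groups, both of Ma\~n\'e's statements hold. We also determine the countable monoids that satisfy the first statement.
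\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Expansivity is a condition on orbits, but it restricts the underlying space. Ma\~n\'e \cite{Ma79} proved two theorems of this kind for $\Z$-actions: expansive systems are finite-dimensional, and minimal expansive systems are zero-dimensional.

Both fail for $\Z^2$. Shi and Zhou \cite{ShZh05} gave a non-minimal expansive action on an infinite-dimensional continuum. Meyerovitch and Tsukamoto \cite{MeTs19} constructed minimal expansive actions of infinite dimension, and asked whether the second theorem has a reasonable generalization to $\Z^k$. Kopra and Salo \cite[Theorem~1.5]{KoSa21} showed that a finitely generated group satisfies the first theorem if and only if it is virtually cyclic.

The examples of Kopra and Salo draw rays on the group and run the doubling map along each ray. They have a fixed point, and they are disconnected because the rays are recorded by discrete symbols. So they do not tell us which groups satisfy the second theorem. They also leave room for a weaker version of it, saying for instance that an infinite minimal expansive system of an abelian group cannot be connected. Some groups have classical minimal expansive actions on continua, such as hyperbolic surface groups on the circle. We are not aware of an earlier nontrivial example for $\Z^2$ or for a torsion group.

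\subsection{The classes of systems}

An \emph{$M$-system} is a continuous action of a countable monoid $M$ on a nonempty compact metrizable space $X$. It is \emph{expansive} if for a compatible metric $d$ and some $c>0$, the inequality $\sup_m d(mx,my)\le c$ forces $x=y$. A group action is \emph{minimal} if all orbits are dense, and \emph{free} if all stabilizers are trivial.

A system is \emph{finitely presented} \cite{Fr87} if it is the quotient of a subshift of finite type (SFT) by an SFT equivalence relation. It is \emph{sofically presented} \cite{KoSa21} if the same holds with sofic shifts in place of SFTs. A \emph{continuum} is a nonempty compact connected metrizable space. Recall that every compact metrizable space embeds in the Hilbert cube.

\subsection{The results}

Our main result determines the range of both of Ma\~n\'e's theorems, and shows that outside this range they fail together, even for free actions on continua.

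\begin{theorem}
\label{thm:Main}
For a countable group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is neither locally finite nor virtually cyclic,
\item some expansive $G$-system is infinite-dimensional,
\item some sofically presented $G$-system is infinite-dimensional,
\item some finitely presented $G$-system contains the Hilbert cube,
\item some minimal expansive $G$-system has positive dimension,
\item $G$ acts freely, minimally and expansively on a continuum containing the Hilbert cube.
\end{enumerate}
\end{theorem}

The proof is assembled in Section~\ref{sec:Bounds}. For finitely generated groups, the equivalence of the first four items is contained in the results of \cite{KoSa21}, and extending it to countable groups is not hard. The work lies in proving that (1) implies (6).

Locally virtually cyclic groups are treated in Section~\ref{sec:LVC}, by a nested construction in the spirit of Lindenstrauss and Weiss \cite{LiWe00}. The other groups need three ingredients. Section~\ref{sec:Wires} gives an expansive system in which a continuous deformation can be sent in from infinity along \emph{any} unused ray, with no discrete symbols marking the ray. Section~\ref{sec:Escape} shows that rays can avoid sparse obstacles at all scales. Section~\ref{sec:Stages} forces more and more patterns to occur syndetically, while keeping it possible to build and dismantle each occurrence along a ray.

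Obtaining minimality by planting patterns in strongly irreducible subshifts is a known technique, see \cite{FrTaVa19,GlTsWeZu21}. Our way of obtaining freeness, by writing a proper coloring into large markers, follows Gao, Jackson and Seward \cite{GaJaSe09}. What is new is carrying out these steps in a positive-dimensional expansive system without disconnecting it.

For a finite subset $S$ of a monoid, an \emph{$S$-ray} is an injective sequence $(m_i)_{i\in\N}$ with $m_{i+1}\in Sm_i$. It is noted in \cite[Section~4.3]{KoSa21} that infinitely many disjoint rays give an infinite-dimensional expansive system. In Section~\ref{sec:Bounds} we show that disjoint rays are the only source of infinite dimension.

\begin{theorem}
\label{thm:Monoids}
For a countable monoid $M$, the following are equivalent:
\begin{enumerate}
\item for some finite $S\subset M$, there are $k$ disjoint $S$-rays for every $k$,
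\item some expansive $M$-system is infinite-dimensional,
\item some finitely presented $M$-system is infinite-dimensional.
\end{enumerate}
If there is no $S$-ray for any finite $S$, then all expansive $M$-systems are zero-dimensional.
\end{theorem}

\section{Conventions and standard facts}

A monoid $M$ acts on $K^M$ by $(mx)_h=x_{hm}$. We call elements of $M$ \emph{sites} and elements of $K^M$ \emph{configurations}. A \emph{block map} is an equivariant map whose value at the identity depends on finitely many sites. Dimension means covering dimension, and $\T$ is the circle.

From \cite[Theorems~1.3 and~1.7]{KoSa21} we use two facts. A factor of an SFT is finitely presented if and only if it is expansive, and sofically presented $\Z$-systems are finite-dimensional. We also use Halin's theorem \cite{Ha65}: a graph with $k$ disjoint rays for every $k$ has infinitely many disjoint rays. Finally, we use the following form of Menger's theorem.

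\begin{lemma}
\label{lem:Menger}
Let $F$ be a finite set of vertices in a directed graph with finite out-degrees. If no set of at most $k$ vertices meets all rays starting in $F$, then there are $k+1$ disjoint rays starting in $F$.
\end{lemma}

\begin{proof}
The finite Menger theorem gives $k+1$ disjoint paths from $F$ to the vertices at distance $r$ from $F$. Take a limit along a subsequence as $r\to\infty$.
\end{proof}

\section{When Ma\~n\'e's theorems hold}
\label{sec:Bounds}

In this section we prove Theorem~\ref{thm:Monoids}, and reduce Theorem~\ref{thm:Main} to two constructions. The upper bound below is Ma\~n\'e's argument, in the form given in \cite{MeTs19}, with boundaries of boxes replaced by Menger cuts.

\begin{proof}[Proof of Theorem~\ref{thm:Monoids}]
For (1)$\Rightarrow$(3) we use the system of \cite{KoSa21}. Let $X$ consist of those $x\in(\{\#\}\sqcup(S\times\T))^M$ for which $x_m=(s,\theta)$ implies $x_{sm}\in S\times\{2\theta\}$. It is expansive, since the doubling map is. Replace the angles by bits, and require only that no symbol points to a $\#$. This gives an SFT, which factors onto $X$ by reading binary expansions along the pointers. Thus $X$ is finitely presented. Pointing along $k$ disjoint rays and writing $\#$ elsewhere gives a copy of $\T^k$, and infinitely many disjoint rays give a copy of $\T^\N$.

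Finitely presented systems are expansive, so (3) implies (2).

Now let $X$ be expansive with constant $c$, and write $d_F(x,y)=\max_{m\in F}d(mx,my)$. By compactness, for each $\epsilon>0$ there is a finite $F$ such that $d_F\le c$ implies $d\le\epsilon$. Let $S$ be such a set for $\epsilon=c/2$, and suppose that there are at most $k$ disjoint $S$-rays. Fix a cover $\mathcal U$ of $X$ by $q$ open sets of diameter at most $c/2$. We show that $\dim X<q^k$, which proves both (2)$\Rightarrow$(1) and the last claim.

Let $F$ be finite. By Lemma~\ref{lem:Menger}, some set $Z$ with $|Z|\le k$ meets every $S$-ray starting in $F$. The set $V$ of sites reachable from $F\setminus Z$ by steps $m\to sm$ avoiding $Z$ is finite by K\H{o}nig's lemma, and $F\cup SV\subset V\cup Z$. Let $U$ be one of the at most $q^k$ members of $\bigvee_{m\in Z}m^{-1}\mathcal U$. For $x,y\in U$, the inequality $d_{V\cup Z}(x,y)\le c$ implies $d_{V\cup Z}(x,y)\le c/2$: use the choice of $S$ at the sites of $V$, and the choice of $\mathcal U$ at the sites of $Z$. So this inequality defines an equivalence relation on $U$ with open classes. The classes, taken over all $U$, form an open cover with no point in more than $q^k$ members. Its mesh tends to zero as $F$ grows.
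\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose (1) holds. Then (6) follows from Theorem~\ref{thm:LVC} if all finitely generated subgroups are virtually cyclic, and from Theorem~\ref{thm:General} otherwise. In the first case the cosets of an infinite cyclic subgroup contain infinitely many disjoint rays, and in the second case Lemma~\ref{lem:Rays} gives such rays. So (4) follows from the previous proof. Clearly (6) implies (2) and (5), and (4) implies (3). It remains to refute (2), (3) and (5) when (1) fails.

If $G$ is locally finite, it has no $S$-rays, so all expansive systems are zero-dimensional. The forbidden patterns and local rules in a sofic presentation are supported in a finite subgroup. Both subshifts therefore split as products over its cosets, and the quotient is a product of finite sets.

Otherwise $G$ has a normal subgroup $C\cong\Z$ of finite index. Restricting an action to $C$ preserves expansivity and sofic presentability, so (2) and (3) fail by \cite{Ma79} and \cite{KoSa21}. A minimal expansive $G$-system is a finite union of minimal expansive $C$-systems. These are zero-dimensional by \cite{Ma79}, so (5) fails.
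\end{proof}

\section{Locally virtually cyclic groups}
\label{sec:LVC}

\begin{theorem}
\label{thm:LVC}
Let $G$ be a countable group that is neither locally finite nor virtually cyclic, and whose finitely generated subgroups are all virtually cyclic. Then $G$ acts freely, minimally and expansively on a continuum containing the Hilbert cube.
\end{theorem}

\begin{proof}
Pick $a\in G$ of infinite order. The group $H_0=\langle a\rangle$ has infinite index in $G$, and finite index in every finitely generated subgroup containing it. The automorphism $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\T^2$ is expansive, its periodic points are dense, and all large least periods occur. For $H\ge H_0$ put
\[ V_H=\{x\in(\T^2)^H \;|\; \forall h: x_{ah}=Ax_h\}. \]
This is an expansive $H$-system, and topologically it is a product of tori indexed by the cosets $H_0h$. When $H$ is finitely generated, a point is periodic (has a finite orbit) exactly when it takes finitely many values. A \emph{block} is the set of points of $V_H$ that agree with a given periodic point outside a given union of cosets. We call these cosets \emph{free}, and require $H_0$ to be one of them.

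Let $\{1\}=F_0\subset F_1\subset\cdots$ be finite sets with union $G$. We construct finitely generated groups $H_n\supset F_n$, $H_n$-invariant continua $Z_n\subset V_{H_n}$ with dense periodic points, and blocks $Q_n\subset Z_n$ with $2^n$ free cosets. Start with $Z_0=Q_0=V_{H_0}$.

Given step $n$, choose distinct periodic orbits $O_1,\dots,O_\ell\subset Z_n$ such that every point of $Z_n$ is within $2^{-n}$ of one of their points at all sites of $F_n$. Choose a finitely generated $H_{n+1}\supset H_n\cup F_{n+1}$ in which $H_n$ has index $k\ge\ell+5$. Choose $p\ge1$ so that $\langle a^p\rangle$ is normal in $H_{n+1}$ and meets $F_n$ only in $1$.

Call a periodic orbit of $Z_n$ \emph{long} if its stabilizers lie in $\langle a^p\rangle$. There are infinitely many long orbits. Indeed, take a periodic point of $Q_n$, and replace its values on $H_0$ by an $A$-orbit that avoids its other values and has least period divisible by $p$. Add long orbits to the list until it consists of $k-2$ distinct orbits. At least three of them are long.

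Let $c_1=1,c_2,\dots,c_k$ represent the cosets $H_nc$ in $H_{n+1}$. The \emph{components} $(c_ix)|_{H_n}$ identify $V_{H_{n+1}}$ with $V_{H_n}^k$. An element of $H_{n+1}$ permutes the components and acts on each by an element of $H_n$. Let $Z_{n+1}$ consist of the points whose components lie in $Z_n$ and meet each of $O_1,\dots,O_{k-2}$. This set is invariant.

It is a finite union of copies of $Z_n^2$, each obtained by assigning one point of each $O_i$ to a component of its own. In particular it is closed, with dense periodic points. If we release the component assigned to $O_i$, and assign any point of $O_i$ to an unused component, the new copy meets the old one. Such changes link any two assignments, so $Z_{n+1}$ is connected. Let $Q_{n+1}=Q_n\times Q_n\times\{o_1\}\times\dots\times\{o_{k-2}\}$, where $o_i\in O_i$.

Suppose $h\in H_{n+1}$ fixes a point of $Z_{n+1}$. There are only two spare components, so some long orbit contains exactly one component, say the $i$th. Then $c_ihc_i^{-1}$ lies in $H_n$ and fixes that component, so $h\in\langle a^p\rangle$. Thus no nontrivial element of $F_n$ has a fixed point in $Z_{n+1}$.

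The sets $X_n=\{x\in V_G \;|\; \forall g:(gx)|_{H_n}\in Z_n\}$ are powers of $Z_n$, and they decrease. So $X=\bigcap_nX_n$ is an invariant continuum. The action on $X$ is expansive, and it is free by the previous paragraph. It is minimal because for $x\in X_{n+1}$, every point of every $O_i$ chosen at step $n$ has the form $(gx)|_{H_n}$. Finally, $X$ contains $\{x \;|\; \forall n: x|_{H_n}\in Q_n\}\cong(\T^2)^\N$.
\end{proof}

\section{The wire system}
\label{sec:Wires}

In Sections~\ref{sec:Wires}--\ref{sec:Stages}, $G$ is a countable group with a finitely generated subgroup that is not virtually cyclic. By Stallings' theorem \cite{St71}, such a subgroup is one-ended or contains a free group of rank two. Fix $H\le G$ with a finite symmetric generating set $S\not\ni1$, such that either $H$ is one-ended, or $H$ is free of rank two and $S$ consists of a basis and its inverses. Paths and rays are taken in the graph $\Gamma$ on $G$ with edges $\{g,sg\}$, $s\in S$. Its components are copies of the Cayley graph of $H$.

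\subsection{Definition and expansivity}

Let $P$ be a bouquet of two directed loops $\alpha,\beta$ with vertex $o$. For $s\in S$, define a directed graph $K_s$ as follows. Its \emph{spine} is a directed path of $2|S|+1$ edges labeled $\alpha$, starting at a vertex $*$. The last edge of the spine is the \emph{antenna}. The inner vertices of the spine are indexed by $S\times\{\alpha,\beta\}$, and at each of them we attach a directed cycle of three edges labeled $\beta$.

Let $K$ be the union of the $K_s$ glued at $*$, and let $K^-$ be the subgraph spanned by the edges other than the antennas. We view the graphs as metric spaces with edges of length one. For $s\in S$ define two maps $K\to P$.
\begin{itemize}
\item The \emph{input} $\iota_s$ maps each edge of $K_s$ isometrically around the loop given by its label, and maps everything else to $o$.
\item The \emph{output} $\omega_s$ wraps each cycle with index $(s,\lambda)$ once around the loop $\lambda$ at speed $1/3$, and maps everything else to $o$.
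\end{itemize}

\begin{definition}
The \emph{wire system} is
\[ \W=\{x\in K^G \;|\; \forall g\in G,\ s\in S:\ \iota_s(x_g)=\omega_s(x_{sg})\}. \]
\end{definition}

The idea is that a site can only move when a neighbor drives it. The neighbor first walks along its spine to choose whom to drive and how, and then runs around a cycle.

\begin{lemma}
\label{lem:Expansive}
The wire system is expansive.
\end{lemma}

\begin{proof}
A vertex of $K_s$ has at most one incoming and one outgoing edge with each label, so $\iota_s$ is locally injective on $K_s$. A geodesic of length at most $1/2$ in $K$ has at least half of its length in a single $K_s$. Hence $d_K(u,v)\le2\max_sd_P(\iota_su,\iota_sv)$ whenever $d_K(u,v)\le1/2$. The maps $\omega_s$ are $1/3$-Lipschitz. So if $x,x'\in\W$ and $\delta=\sup_gd_K(x_g,x'_g)\le1/2$, then $\delta\le\frac23\delta$, and $x=x'$.
\end{proof}

\subsection{Filling a ray}

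Let $R=(g_0,g_1,\dots)$ be a ray, with $g_{i+1}=s_ig_i$. We call $g_0$ its \emph{head}. Let $M_0$ be the spine of $K_{s_0}$. For $i\ge1$, let $M_i$ consist of the spine of $K_{s_i}$ without its antenna, together with its two cycles indexed by $(s_{i-1},\alpha)$ and $(s_{i-1},\beta)$.

A \emph{filling} of $R$ assigns to each $g_i$ a value $z_i\in M_i$, so that $\iota_{s_i}(z_i)=\omega_{s_i}(z_{i+1})$ for all $i$. The constant $*$ is a filling. All values $z_i$ with $i\ge1$ lie in $K^-$, and we call the filling \emph{plain} if $z_0\in K^-$ too.

A filling is \emph{finite} if there is an initial segment of $R$, called a \emph{stem}, such that the value is $*$ at its last site and at all later sites. Extended by $*$, it is then also a filling of every other ray that begins with this stem.

\begin{lemma}
\label{lem:Fillings}
Let $R$ be a ray.
\begin{enumerate}
\item If $x\in\W$ and $x|_R$ is a filling, then replacing it by any other filling gives a point of $\W$.
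\item The fillings form a continuum, on which $z_0$ takes every value in $M_0$. The plain fillings form a continuum containing an arc.
\item Finite fillings are dense in both of these continua.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $M_i$, all inputs other than $\iota_{s_i}$ are constantly $o$. So are all outputs, except for $\omega_{s_{i-1}}$ when $i\ge1$. Hence the only equations of $\W$ affected by the replacement are those that define a filling.

(2) The map $\omega_{s_i}:M_{i+1}\to P$ is onto with connected fibers: the fiber of $o$ is a path, and the others are points. Let $J_k$ be the set of solutions $(z_0,\dots,z_k)$ of the first $k$ equations, with $z_0$ ranging over $M_0$, or over $M_0\cap K^-$ in the plain case. It is a compact polyhedron, and $J_{k+1}\to J_k$ is onto with connected fibers. So all $J_k$ are connected, and their inverse limit $J$ is a continuum.

The projections $J\to J_k$ are also onto with connected fibers. Preimages of connected open sets are therefore connected, and they form a base. Thus $J$ is a nondegenerate locally connected continuum, and such a continuum contains an arc \cite[Chapter~VIII]{Na92}.

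(3) Given a filling and $k$, move $z_k$ to an endpoint $z_k'$ of its edge, or leave it in place if it is a vertex. Put $z_i'=*$ for $i>k$. For $i=k-1,\dots,0$, keep $z_i'=z_i$ if moving $z_{i+1}$ did not change its output. Otherwise $z_{i+1}$ is interior to an edge of a cycle, so $z_i$ is interior to an edge. The output then moves along an arc that meets $o$ at most in its last point, and we lift this motion to the closed edge containing $z_i$. This gives a finite filling with $d_K(z_i,z_i')\le3^{i-k}$ for $i\le k$. It is plain if the original one was.
\end{proof}

\section{Rays that avoid obstacles}
\label{sec:Escape}

Enumerate $G$. Give the elements of $S$ weight $1$, and give the $i$th element of $G$ and its inverse weight $i+1$. Let $|g|$ be the least weight of a word representing $g$, and put $d(g,h)=|gh^{-1}|$ and $B_r=\{g \;|\; |g|\le r\}$. This metric is right-invariant, edges of $\Gamma$ have length one, and $|B_r|$ grows at most exponentially. The set of sites within distance $r$ of a set $E$ is $B_rE$.

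A set $T$ is \emph{$r$-separated} if its distinct sites are at distance greater than $r$. It is \emph{$r$-dense} if $B_rT=G$, and \emph{syndetic} if it is $r$-dense for some $r$.

\begin{lemma}
\label{lem:Escape}
To each finite sequence of radii $a_1,\dots,a_n$ one can assign an integer $m(a_1,\dots,a_n)\ge a_n$ so that the following holds. Write $m_j=m(a_1,\dots,a_j)$ and $m_0=1$. Let $T_j\subset G$ be $4m_j$-separated for $1\le j\le n$, and call a site $e$ \emph{clear} if $d(e,T_j)>m_j$ for all $j$. Then $m_j\ge5m_{j-1}$, and
\begin{enumerate}
\item every path of $d$-diameter at least $5m_n$ contains a clear site,
\item every clear site is the head of a ray that avoids $\bigcup_jB_{a_j}T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will always choose $m_j\ge5m_{j-1}$, and this implies (1) by induction. Indeed, a path of diameter at least $5m_n$ that meets $B_{m_n}t$, with $t\in T_n$, must leave $B_{2m_n}t$. It then has a subpath crossing from distance $m_n+1$ to distance $2m_n+1$ from $t$. This subpath avoids $B_{m_n}T_n$ and has diameter at least $5m_{n-1}$.

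\emph{Suppose $H$ is one-ended.} We prove by induction that for every ray $V$ with clear head $e$, the ray in (2) can be found inside $B_{m_n}V$. This is trivial for $n=0$.

Let $Q$ be the union of $B_{a_n+m_{n-1}}$ and the finite components of its complement in $\Gamma$. Then $Q$ is finite, and its complement is connected in each component of $\Gamma$. So for some $r$ we have $Q\subset B_{r-1}$, and any two outside neighbors of $Q$ in the same component of $\Gamma$ are joined by a path in $B_r\setminus Q$. Put $m_n=\max(5m_{n-1},2r+m_{n-1})$.

The balls $B_rt$, $t\in T_n$, are disjoint and do not contain $e$. Replace each passage of $V$ through a set $Qt$ by a detour in $(B_r\setminus Q)t$. The resulting walk contains a ray $V'\subset B_{2r}V\setminus QT_n$ with head $e$. By induction, there is a ray from $e$ in $B_{m_{n-1}}V'$ that avoids the obstacles with $j<n$. It also avoids $B_{a_n}T_n$, and it lies in $B_{m_n}V$.

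\emph{Suppose $H$ is free.} We count paths, as in \cite{Mi12}. Choose $\ell_j\ge1$ with $|B_{a_j}|2^{1-\ell_j}\le2^{-j}$, and put $m_j=\max(5m_{j-1},a_j+\ell_j)$. Let $p_k$ be the number of non-backtracking paths of length $k$ from $e$ that avoid the obstacles. We claim that $p_k\ge2p_{k-1}$, which gives (2) by K\H{o}nig's lemma.

The paths counted by $p_{k-1}$ have at least $3p_{k-1}$ extensions by one step. An extension can end in $B_{a_j}t$ with $t\in T_j$ only if $k>\ell_j$, since $e$ is clear. Its initial segment of length $k-\ell_j$ then determines $t$ by separation. As we are in a tree, the extension is determined by this segment and its last site. So by induction, the number of bad extensions is at most
\[ \sum_{j:\ \ell_j<k}|B_{a_j}|\,p_{k-\ell_j}\le\sum_j|B_{a_j}|\,2^{1-\ell_j}p_{k-1}\le p_{k-1}. \qedhere \]
\end{proof}

The next lemma strengthens the lemma on disjoint rays in \cite[Section~4.3]{KoSa21}, by making the union of the rays sparse. Its proof uses the familiar grouping of a finite set into separated islands.

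\begin{lemma}
\label{lem:Rays}
There are disjoint rays $R_1,R_2,\dots$ whose union $\Rays$ has the following property: for every $b$, the set $G\setminus B_b\Rays$ is syndetic. In particular, $|B_r|/r\to\infty$.
\end{lemma}

\begin{proof}
Define recursively $a_j=j+4(m_1+\dots+m_{j-1})$, with $m_j=m(a_1,\dots,a_j)$. For even $j$, let $T_j$ be a maximal $4m_j$-separated subset of $G\setminus B_{2m_j}$. Put $N=G\setminus\bigcup_{j\text{ even}}B_{a_j}T_j$. Each of these sets $T_j$ is syndetic and is disjoint from $B_jN$. So it is enough to find infinitely many disjoint rays in $N$. By Halin's theorem and Lemma~\ref{lem:Menger}, it is enough to show that whenever $1\le|Z|\le k$, some ray in $N\setminus Z$ starts in $B_{5m_{2k}}$.

Put $Z_{-1}=Z$, and for odd $j$ let $Z_j$ be a maximal $4m_j$-separated subset of $Z_{j-2}$. Then $Z\subset B_{a_j}Z_{j-2}$. These sets are nonempty, so $Z_i=Z_{i-2}$ for some odd $i<2k$. Put $T_i=Z_i$, and $T_j=\emptyset$ for the other odd $j$.

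By Lemma~\ref{lem:Escape}(1), some $e\in B_{5m_{2k}}$ satisfies $d(e,T_j)>m_j$ for all $j\le2k$. For $j>2k$ this holds too, since $2m_j-5m_{2k}\ge m_j$. Lemma~\ref{lem:Escape}(2) and K\H{o}nig's lemma give a ray from $e$ that avoids all the sets $B_{a_j}T_j$, and thus lies in $N\setminus Z$.

For the last claim, each $R_i$ has at least $r-O(1)$ sites in $B_r$.
\end{proof}

We fix such rays, and translate them so that the head of $R_1$ is $1$.

\section{A free minimal continuum}
\label{sec:Stages}

In this section we complete the proof of Theorem~\ref{thm:Main} by showing the following.

\begin{theorem}
\label{thm:General}
The wire system has a free minimal subsystem that is connected and contains the Hilbert cube.
\end{theorem}

\subsection{Flexible subshifts}

\begin{definition}
A nonempty SFT $Y$ on $G$ is \emph{flexible with radius $r$} if it has the following two properties.
\begin{itemize}
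\item[(F1)] For each finite $E$ there is a finite $E'$ such that for all $y,y'\in Y$, some point of $Y$ agrees with $y'$ on $E$ and with $y$ off $E'$.
\item[(F2)] Any two points that agree off a finite set $E$ are joined by a finite sequence in $Y$, in which consecutive points agree off some ball $B_rz$ with $z\in E$.
\end{itemize}
\end{definition}

A finite product of flexible SFTs is flexible.

\begin{lemma}
\label{lem:Flexible}
The following SFTs are flexible.
\begin{enumerate}
\item The SFT $\Net_\lambda$ of $\lambda$-separated $2\lambda$-dense subsets of $G$, with radius $3\lambda$.
\item For a finite set of colors divided into more than $|B_\lambda|$ classes, the SFT of colorings in which distinct sites within distance $\lambda$ get colors from different classes, with radius $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C,C'\in\Net_\lambda$. For (F1), start with $(C'\cap B_{2\lambda}E)\cup(C\setminus B_{3\lambda}E)$, and add sites of $B_{5\lambda}E\setminus E$ for as long as separation allows.

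For (F2), pick $z\in C'\setminus C$. Delete the sites of $C$ within $\lambda$ of $z$, add $z$, and then add sites of $B_{3\lambda}z$ for as long as separation allows. The result is in $\Net_\lambda$, and no site of $C'$ was deleted. Repeat until the set contains $C'$, and then delete the extra sites one at a time.

(2) For (F1), use $y'$ on $E$ and $y$ off $B_\lambda E$, and color the rest greedily. For (F2), let $z$ be a site where the current coloring differs from the target. Any other site of $B_\lambda z$ whose color is in the target class of $z$ also differs from the target. Move these sites one at a time to other classes, which is possible as at most $|B_\lambda|$ classes are excluded. Then give $z$ its target color. The set of disagreements has decreased.
\end{proof}

\subsection{Scripts and stages}

A \emph{rule of range $L\ge1$} is a set $\Omega=\{u\in K^G \;|\; \forall t:(tu)|_{B_L}\in\mathcal C\}$, where $\mathcal C\subset K^{B_L}$ is closed. Membership in $\Omega$, and also in $\W$, can be checked on balls of radius $L$.

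For $u\in K^G$ and $N\subset G$, let $[u,N]$ be the set of configurations that agree with $u$ off $N$ and take values in $K^-$ on $N$. Let $[u,N,e]$ be the set of configurations that agree with some member of $[u,N]$ at all sites except possibly $e$. We think of $N$ as space that is kept available for rays.

\begin{definition}
Let $\Omega$ be a rule, let $F$ be finite, and let $N\subset G\setminus F$. An \emph{$\Omega$-script in $F$ over $N$} is a sequence $u^0,\dots,u^k\in\W$ of configurations that agree off $F$, equal $*$ on $N$, and satisfy $[u^i,N]\subset\Omega$. Each \emph{move} from $u^{i-1}$ to $u^i$ must come with a ray $R\subset F\cup N$ satisfying the following.
\begin{itemize}
\item The configurations $u^{i-1}$ and $u^i$ agree off $R$, and on $R$ they are finite fillings with a common stem contained in $F$.
\item The \emph{cloud} of the move is contained in $\Omega$. The cloud is $[u^i,R\cup N]$ if both fillings are plain, and otherwise it is $[u^i,R\cup N,e]$, where $e$ is the head of $R$.
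\end{itemize}
\end{definition}

Scripts can be translated, reversed, truncated and concatenated. A script in $F$ over $N$ is also a script in any finite $F'\supset F$ over $N\setminus F'$.

\begin{definition}
A \emph{stage} consists of a rule $\Omega$, a flexible SFT $Y$ with a marked point $y^*$, radii $a_1,\dots,a_n$, and block maps that assign to each $y\in Y$ a configuration $x(y)\in\W$ and sets $T_1(y),\dots,T_n(y)$. The set $T_j(y)$ must be $4m(a_1,\dots,a_j)$-separated. Writing $N(y)=G\setminus\bigcup_jB_{a_j}T_j(y)$, we require the following.
\begin{itemize}
\item[(S1)] $x(y)$ equals $*$ on $N(y)$, and $[x(y),N(y)]\subset\Omega$.
\item[(S2)] For each finite $E$ there is a finite $F$ such that whenever $y,y'$ agree off $E$, we have $N(y)\setminus F=N(y')\setminus F$, and there is an $\Omega$-script in $F$ over this set from $x(y)$ to $x(y')$.
\item[(S3)] $\Rays\subset N(y^*)$ and $[x(y^*),N(y^*),1]\subset\Omega$.
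\end{itemize}
A \emph{script of the stage} is an $\Omega$-script in some $F$ over $N(y^*)\setminus F$ that starts at $x(y^*)$.
\end{definition}

As $x$ is a block map, only finitely many points of $K$ occur as values in the configurations $x(y)$. The \emph{trivial stage} has $\Omega=K^G$, $n=0$, and a single point $y$, with $x(y)$ constantly $*$.

Although a script uses infinite rays, the next lemma shows that it can be moved to new surroundings.

\begin{lemma}
\label{lem:Transplant}
Fix a stage whose rule has range $L$. For a radius $a$, put $m=m(a_1,\dots,a_n,a)$ and $b(a)=6m+2L+1$. Let $u^0,\dots,u^k$ be an $\Omega$-script in $B_at$ over $N$. Let $\tilde u\in\W$ equal $*$ on a set $\tilde N$, with $[\tilde u,\tilde N]\subset\Omega$. Suppose that
\begin{enumerate}
\item the pair $(\tilde u,\tilde N)$ agrees with $(u^0,N)$ on $B_{b(a)}t$, and
\item $\tilde N\supset N(y)\setminus B_aT$ for some $y\in Y$ and some $4m$-separated set $T\ni t$.
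\end{enumerate}
Let $\tilde u^i$ equal $u^i$ on $B_at$ and $\tilde u$ elsewhere. Then $\tilde u^0,\dots,\tilde u^k$, with suitable rays, is an $\Omega$-script in $B_at$ over $\tilde N$.
\end{lemma}

\begin{proof}
Let $R$ be the ray of a move. The part of $R$ up to its first site outside $B_{6m}t$ has diameter at least $5m$. By Lemma~\ref{lem:Escape}, applied to $T_1(y),\dots,T_n(y),T$, some site of this part is the head of a ray $R'\subset\tilde N$. Let $\tilde R$ follow $R$ until it first meets $R'$, and then follow $R'$. Since $R'$ avoids $B_at$, the ray $\tilde R$ begins with the stem of the move. Also
\[ \tilde R\subset(R\cap B_{6m+1}t)\cup\tilde N\subset B_at\cup\tilde N. \]
So $\tilde u^{i-1}$ and $\tilde u^i$ are fillings of $\tilde R$ with that stem, and they agree off $\tilde R$.

A ball of radius $L$ either avoids $B_at$ or lies in $B_{b(a)}t$. On a ball of the first kind, $\tilde u^i$ agrees with $\tilde u$, and each member of the new cloud agrees with a member of $[\tilde u,\tilde N]$. On a ball of the second kind, $(\tilde u^i,\tilde N)$ agrees with $(u^i,N)$, and each member of the new cloud agrees with a member of the old one. The latter holds because $\tilde R\cup\tilde N\subset R\cup N$ there, and $u^i$ has values in $K^-$ on $R$ except possibly at the head. The remaining conditions now follow ball by ball.
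\end{proof}

\subsection{The inductive step}

\begin{proposition}
\label{prop:Step}
Suppose we are given a stage with rule $\Omega$, scripts of this stage ending at $u_1,\dots,u_\ell$, a finite set $D\subset G$, and an element $g\ne1$. Then there is a stage with a rule $\Omega'\subset\Omega$ such that for every $u\in\Omega'$ we have $gu\ne u$, and each $u_i$ agrees on $D$ with some translate of $u$.
\end{proposition}

\begin{proof}
We plant the end results of the scripts along a syndetic set, together with markers that rule out the period $g$.

\smallskip\noindent\emph{Step 1: gadgets.} By Lemma~\ref{lem:Fillings}, there are two finite fillings of $R_1$ whose head values $v_0\ne v_1$ lie outside $K^-$ and occur in no $x(y)$ and no $u_i$. By (S3), writing the filling with head value $v_j$ into $x(y^*)$ is a script $\phi_j$ of the stage. We call $\phi_0$, $\phi_1$ and the given scripts \emph{gadgets}. Choose $a$ so that $D\subset B_a$ and all gadgets are scripts in $B_a$. Among the final configurations of the gadgets, $v_j$ occurs only in that of $\phi_j$, and only at the site $1$.

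By (F1), there is a finite set $E$ within which any $y\in Y$ can be changed to some $\hat y\in Y$ such that $(x(\hat y),N(\hat y))$ agrees with $(x(y^*),N(y^*))$ on $B_{b(a)}$. Choose $r$, at least the radius of flexibility of $Y$, so that $B_r$ contains $E$ and all windows of the SFT and of the block maps that meet $E$. We can then let $\hat y|_E$ depend only on $y|_{B_r}$. Choose $a'\ge a$ so that $B_{a'}$ contains the set $F$ given by (S2) for $B_r$. Put
\[ b=10\,(r+b(a)+b(a')). \]

A \emph{layout} is a $b$-separated set $T$ with a gadget attached to each site. Let $y^T\in Y$ be obtained by applying the operation $y\mapsto\hat y$ around every $t\in T$. Put $N(y,T)=N(y^T)\setminus B_aT$. Let $u(y,T)$ be obtained from $x(y^T)$ by writing on each $B_at$ the final pattern on $B_a$ of the gadget at $t$.

On $B_{b(a)}t$, the pair $(u(y,T),N(y,T))$ is a translate of the pair formed by the final configuration of the gadget and $N(y^*)\setminus B_a$. Off $B_aT$ it agrees with $(x(y^T),N(y^T))$. Checking ball by ball, we get
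\begin{equation}
\label{eq:Layout}
u(y,T)\in\W,\qquad u(y,T)=*\text{ on }N(y,T),\qquad[u(y,T),N(y,T)]\subset\Omega.
\end{equation}

\smallskip\noindent\emph{Step 2: elementary changes.} Let $d(t,T)>b$, and suppose that either
\begin{itemize}
\item[(A)] $\tilde T=T$ and $\tilde y$ agrees with $y$ off $B_rt$, or
\item[(B)] $\tilde y=y$ and $\tilde T$ is $T$ with a gadget added at $t$.
\end{itemize}
We claim that $N(y,T)$ and $N(\tilde y,\tilde T)$ agree off $B_{a'}t$, and that there is an $\Omega$-script in $B_{a'}t$ over $N(y,T)\setminus B_{a'}t$ from $u(y,T)$ to $u(\tilde y,\tilde T)$.

In both cases $y^T$ and $\tilde y^{\tilde T}$ agree off $B_rt$. So (S2) gives the first claim, and also a script in $B_{a'}t$ from $x(y^T)$ to $x(\tilde y^{\tilde T})$. Move this script to $u(y,T)$ by Lemma~\ref{lem:Transplant}, using the radius $a'$, the point $y^T$ and the set $T\cup\{t\}$. In case (A), it ends at $u(\tilde y,T)$.

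In case (B), it ends at the configuration obtained from $u(y,\tilde T)$ by returning the gadget at $t$ to its initial pattern. Apply Lemma~\ref{lem:Transplant} to the reversed gadget, using the radius $a$, the point $y^{\tilde T}$ and the set $\tilde T$. This gives a script from $u(y,\tilde T)$ to the same configuration. Reversing it and concatenating proves the claim.

\smallskip\noindent\emph{Step 3: the new SFT.} For a radius $\rho$, a \emph{plan} is a layout inside $B_\rho$ in which the site $1$ carries $\phi_0$, each of the $\ell$ given scripts occurs once, and all other sites carry $\phi_1$. Its \emph{signature} is the set of sites carrying $\phi_1$.

Let $Z$ be a maximal $b$-separated subset of $G\setminus B_b\Rays$. By Lemma~\ref{lem:Rays}, it is $w$-dense for some $w$. Every ball of radius $\rho$ contains at least $|B_{\rho-w}|/|B_w|$ sites of $Z$. Hence for each $c\in Z$, the plans $\Pi$ with $\Pi c\subset Z$ have at least
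\[ 2^{|B_{\rho-w}|/|B_w|-\ell-1} \]
different signatures. The growth of balls is superlinear and at most exponential. So we can fix $\rho\ge\max(b,w,|g|)$ for which this number exceeds $|B_{200\rho}|$.

Let $\mathrm{Col}$ be the SFT of assignments of plans to sites in which distinct sites within distance $200\rho$ get different signatures. By Lemma~\ref{lem:Flexible}, $Y'=Y\times\Net_{3\rho}\times\mathrm{Col}$ is flexible. For $y'=(y,C,\kappa)\in Y'$, the union $T=\bigcup_{c\in C}\kappa(c)c$ is a layout. Define
\[ x'(y')=u(y,T),\qquad T_j'(y')=T_j(y^T)\ \ (j\le n),\qquad a_{n+1}=a,\qquad T'_{n+1}(y')=T. \]
These are block maps with the required separation, and $N'(y')=N(y,T)$.

The new marked point is $(y^*,C^*,\kappa^*)$. Here $C^*$ is a maximal $3\rho$-separated subset of $Z$, which is $6\rho$-dense. We choose $\kappa^*$ greedily, first on $C^*$ subject to $\kappa^*(c)c\subset Z$, and then on the other sites. Thus the marked layout lies in $Z$.

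\smallskip\noindent\emph{Step 4: the new rule.} Choose $\eta>0$ so that each of $v_0,v_1$ is at distance at least $\eta$ from $K^-$ and from every other value occurring in the configurations $x'(y')$. Let $\Omega''$ be the rule stating that for every $t\in G$,
\begin{itemize}
\item for each $i$ there is $h\in B_{100\rho}$ such that $htu$ agrees with $u_i$ on $D$, and
\item there is $h\in B_{100\rho}$ with $d_K(u_{ht},u_{hgt})\ge\eta$.
\end{itemize}
Then $\Omega'=\Omega\cap\Omega''$ has the properties in the statement. We claim the following.
\begin{equation}
\label{eq:Robust}
\text{If $u$ agrees with a member of $[x'(y'),N'(y')]$ off a ball $B_{11\rho}z$, then $u\in\Omega''$.}
\end{equation}

Fix $t$. Take three elements of lengths $0$, $40\rho$ and $80\rho$. As $C$ is $6\rho$-dense, we can move each by at most $6\rho$ to get $h_1,h_2,h_3\in B_{86\rho}$ with $h_it\in C$. Their mutual distances are at least $28\rho$. By right-invariance, at most one of the sites $h_it$ and at most one of the sites $h_igt$ lie within $13\rho$ of $z$. So for some $h=h_i$, the balls of radius $2\rho$ around $c=ht$ and $c'=hgt$ both avoid $B_{11\rho}z$.

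The final patterns of the gadgets of $\kappa(c)c$ are then present in $u$, which gives the first condition. In the two balls, $u$ takes the value $v_0$ exactly at the sites of $C$, and $v_1$ exactly at the sites carrying $\phi_1$. All its other values there are at distance at least $\eta$ from both.

If $c'\notin C$, then $h$ satisfies the second condition. If $c'\in C$, then $0<d(c,c')\le2|h|+|g|\le200\rho$. So some $q\in B_\rho$ lies in the signature of exactly one of $\kappa(c)$ and $\kappa(c')$. Exactly one of $qc$ and $qc'$ carries $\phi_1$, and $qh$ satisfies the second condition. This proves \eqref{eq:Robust}.

\smallskip\noindent\emph{Step 5: the axioms.} Property (S1) follows from \eqref{eq:Layout} and \eqref{eq:Robust}.

The marked layout avoids $B_b\Rays$. So the new marked pair $(x',N')$ agrees with $(x(y^*),N(y^*))$ within distance $2L$ of $\Rays$, and in particular $\Rays\subset N'$. Members of $[x',N',1]$ obey $\Omega$ on balls of radius $L$ containing $1$ by the old (S3), and on the other balls by \eqref{eq:Layout}. They obey $\Omega''$ by \eqref{eq:Robust}. This gives (S3).

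For (S2) we take $F=B_{11\rho}E$. By (F2) and concatenation, it is enough to find a script in $B_{11\rho}z$ between two points of $Y'$ that differ in only one factor, and only in a ball around $z$ whose radius is that of the factor. Their layouts agree off $B_{10\rho}z$. Delete the gadgets of the first layout in this ball one at a time, change $y$ if necessary, and insert the gadgets of the second layout one at a time.

By Step 2, this gives an $\Omega$-script in $B_{11\rho}z$ over $N'(y')\setminus B_{11\rho}z$, where $y'$ is either of the two points. Off $B_{11\rho}z$, every configuration that a script must keep inside its rule agrees with a member of $[x'(y'),N'(y')]$. So by \eqref{eq:Robust} it is an $\Omega'$-script.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Enumerate $G\setminus\{1\}$ as $g_1,g_2,\dots$, and start with the trivial stage. At step $n\ge1$, write $x^n=x(y^*)$ for the marked configuration of the current stage. Call two configurations \emph{$n$-close} if they are within $1/n$ at every site of $B_n$. Let $J$ be the product, over all $i$, of the spaces of plain fillings of $R_i$. For $f\in J$, let $x^n[f]$ be $x^n$ with $f$ written on $\Rays$.

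We apply Proposition~\ref{prop:Step} with $g=g_n$, $D=B_{2n}$, and the following finitely many scripts of the current stage.

\begin{enumerate}
\item The script with no moves.

\item For each $h\in B_n$, all initial segments of a script whose consecutive terms are $n$-close and whose last term agrees with $hx^n$ on $B_n$.

To find such a script, use (F1) to change $y^*$ on a finite set so that the associated configuration agrees with $hx^n$ on $B_n$. Then (S2) gives a script. By Lemma~\ref{lem:Fillings}, each move can be subdivided into a chain of finite fillings of the same ray in which consecutive configurations are $n$-close. We use plain fillings if both original ones are plain. After enlarging $F$ to contain the new stems, this is again a script, since no cloud has grown.

\item Finitely many scripts such that every $x^n[f]$ is $n$-close to the last term of one of them.

Only finitely many $R_i$ meet $B_n$. Writing finite plain fillings on them one after another is a script, since its clouds lie in $[x^n,N(y^*)]$. Finitely many such scripts suffice by Lemma~\ref{lem:Fillings}(3) and compactness.
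\end{enumerate}

The rules of the successive stages are closed, invariant and decreasing, and each meets $\W$ by (S1). Let $X$ be a minimal subsystem of their intersection with $\W$. It is expansive by Lemma~\ref{lem:Expansive}, and free by Proposition~\ref{prop:Step}. The last term of every script used at step $n$ agrees on $B_{2n}$ with a point of $X$.

Suppose that $U$ is a nonempty proper clopen subset of $X$. For large $n$, no point of $U$ is $n$-close to a point of $X\setminus U$. By minimality and compactness, for large $n$ the set $B_nz$ also meets both $U$ and $X\setminus U$ for every $z\in X$. Fix such an $n$. By (1), some $z\in X$ agrees with $x^n$ on $B_{2n}$. For $h\in B_n$, the point $hz$ then agrees with $hx^n$ on $B_n$. By (2), $z$ and $hz$ are joined by a finite sequence in $X$ with consecutive terms $n$-close. So $B_nz$ lies entirely in $U$ or entirely outside it, a contradiction. Hence $X$ is connected.

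Finally, let $x$ be a limit point of $(x^n)$. By (3), $x[f]$ is a limit of points of $X$ for every $f\in J$. So $f\mapsto x[f]$ embeds $J$ in $X$. By Lemma~\ref{lem:Fillings}(2), $J$ contains a countably infinite product of arcs, that is, the Hilbert cube.
\end{proof}

\section{Questions}

Our continua are infinite-dimensional, and we have not determined which finite dimensions occur.

\begin{question}
Does every group as in Theorem~\ref{thm:Main}(1) act minimally and expansively on a continuum of dimension $d$, for each $d\ge1$?
\end{question}

The topology cannot be prescribed freely. Finitely generated groups of subexponential growth have no expansive actions on nondegenerate Suslinian continua \cite{LiShXiXu21}.

\begin{question}
Can the continuum in Theorem~\ref{thm:Main}(6) be chosen locally connected?
\end{question}

We do not know when items (4) and (5) of Theorem~\ref{thm:Main} can be met by a single system.

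\begin{question}
Which groups have a minimal finitely presented system containing the Hilbert cube?
\end{question}

\end{document}
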